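# A dimension-uniform Hopf theorem for the Lorenz-96 model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van Kekem and Sterk proved that the constant state of the Lorenz-96 model loses stability in a Hopf or double Hopf bifurcation in every dimension $n\ge4$. Their theorem is local, in a neighbourhood that depends on $n$. We prove a version that is uniform in $n$ and global in phase space. On a forcing interval whose length does not depend on $n$, we classify all periodic orbits of bounded period and determine their stability. The number of coexisting stable waves grows linearly with $n$, and we find the sharp constant at onset. We also construct linearly many periodic orbits for every forcing outside $[-1/2,8/9]$, and determine all double Hopf points of the constant state.

## 1. Known and new results

The Lorenz-96 model is
$$\dot x_j=x_{j-1}(x_{j+1}-x_{j-2})-x_j+F,\qquad j\in\mathbb Z/n\mathbb Z,\quad n\ge4. \tag{1}$$
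It has the equilibrium $x_F=(F,\dots,F)$. Put
$$f(k)=\cos k-\cos2k=\tfrac98-2(\cos k-\tfrac14)^2,\qquad k_*=\arccos\tfrac14,$$
$$k_l=\frac{2\pi l}{n},\qquad F_{n,l}=\frac1{f(k_l)},\qquad F_n=\min_{0<l<n/3}F_{n,l}.$$
Unless stated otherwise, $0<l<n/3$, so that $F_{n,l}>0$. We have $F_n\to8/9$. Also $F_n>8/9$, because the algebraic integer $2\cos k_l$ cannot equal $1/2$.

### Previous work

Van Kekem and Sterk [1] proved the following.

- A pair of eigenvalues of $x_F$ crosses the imaginary axis at $F_{n,l}$ whenever $0<l<n/2$ and $l\ne n/3$.
- The first Lyapunov coefficient has an explicit formula. It is negative for $k_l\in(0.555,\pi)\setminus\{2\pi/3\}$.
- At the first bifurcation $F_n$, one has $2\pi/7\le k_l\le\pi/2$.
- There are two infinite families of double Hopf points.

They left open whether other double Hopf points exist, and asked how typical multistability is in high dimensions. Their later papers [2,3] treat negative forcing and symmetry, and study coexisting waves numerically. Kerin and Engler [4] computed Hopf and double Hopf normal forms analytically for a class of models containing (1), and used them to explain coexisting limit cycles.

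These bifurcation theorems give no control of their range of validity as $n\to\infty$. This is a real restriction: the first two Hopf values differ by $O(n^{-2})$, and order $n$ modes are unstable at any fixed $F>8/9$. I know of no earlier classification of periodic orbits of (1) that is uniform in $n$, and no proof that the number of its attractors is unbounded.

The stability mechanism below is that of Eckhaus [5]. Its finite-size form is described in [6] for the Ginzburg–Landau equation and in [7] for oscillator rings. Rigorous versions for PDEs are due, among others, to Mielke [8] and Wheeler–Zumbrun [9]. Section 5 follows their strategy of reducing a Bloch eigenvalue problem.

### New results

A *travelling wave* is a solution $x_j(t)=F+U(\omega t+kj)$ with $U$ of period $2\pi$. A periodic orbit is *stable* if $1$ is an algebraically simple Floquet multiplier and all other multipliers lie inside the unit circle. Such an orbit is an attractor. It is *unstable* if some multiplier lies outside the unit circle.

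**Theorem 1 (uniform existence and global classification).** There is an absolute constant $\varepsilon_0>0$ with the following properties.

(a) Let $n\ge4$ and $F_{n,l}<F_n+\varepsilon_0$. A smooth branch of travelling waves $\Gamma_{n,l}(F)$, with $k=k_l$ and period less than $7$, bifurcates from $x_F$ at $F_{n,l}$. It exists for all $F\in(F_{n,l},F_n+\varepsilon_0)$.

(b) For each $T\ge7$ there is $\varepsilon(T)\in(0,\varepsilon_0]$ such that the following holds for all $n\ge4$ and $F_n<F<F_n+\varepsilon(T)$. The only equilibrium of (1) is $x_F$. The nonconstant periodic orbits in $\mathbb R^n$ of period at most $T$ are exactly the waves $\Gamma_{n,l}(F)$, one for each $l$ with $F_{n,l}<F$.

Part (b) assumes neither small amplitude nor any symmetry.

To state the stability result, set
$$\alpha=\frac{\sqrt{15}}5,\qquad\beta=\frac{7\sqrt{15}}{33},\qquad\vartheta=\sqrt{\frac{297}{905}}=0.5728\ldots,$$
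$$G_0(q,R,P)=\frac85P+\frac{36}{11}R-4q^2(1+\chi^2),\qquad\chi=\frac{\alpha P+\beta R}{P+R}.$$

**Theorem 2 (stability and multistability).** If $\varepsilon_0$ is small enough, the following hold with absolute constants.

(a) For every $n\ge4$, each wave born at $F_n$ is stable throughout $(F_n,F_n+\varepsilon_0)$.

(b) Consider the range $F_{n,l}<F<8/9+\varepsilon_0$. The wave $\Gamma_{n,l}$ is born with exactly $2\,\#\{l':F_{n,l'}<F_{n,l}\}$ multipliers outside the unit circle. As $F$ increases, this number can only decrease, in steps of two, and a stable wave stays stable. Put
$$q=k_l-k_*,\quad r=\tfrac35(F/F_{n,l}-1),\quad P=(2\pi/n)^2.$$
The wave is stable if $G_0(q,r,P)>C(q^2+r+P)^{3/2}$, and unstable if $G_0(q,r,P)<-C(q^2+r+P)^{3/2}$.

(c) Let $8/9<F<8/9+\varepsilon_0$ and $\eta=\sqrt{\frac{27}{40}(F-\frac89)}$. The number of waves $\Gamma_{n,l}(F)$ and the number of stable ones are, respectively,
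$$\frac{n\eta}{\pi}+O(n\eta^2+1)\qquad\text{and}\qquad\vartheta\,\frac{n\eta}{\pi}+O(n\eta^2+1).$$

Thus about $0.1498\,n\sqrt{F-8/9}$ stable waves coexist. This answers the multistability question of [1] near onset.

**Theorem 3 (arbitrary forcing).** For every $F\notin[-1/2,8/9]$ there is $c(F)>0$ such that (1) has at least $c(F)n-1$ distinct nonconstant travelling waves, with periods bounded independently of $n$. For $F\in[-1/2,8/9]$ there is no nonconstant periodic orbit.

In particular, the standard forcing $F=8$ gives linearly many periodic orbits. The last assertion is the usual energy estimate, included to show that the range of $F$ is optimal.

**Theorem 4 (all double Hopf points).** Let $0<l<l'<n/2$ with $l,l'\neq n/3$. Then $F_{n,l}=F_{n,l'}$ if and only if $(l/n,l'/n)$ is $(1/6,1/4)$ or $(1/10,3/10)$. The common value is $1$ or $2$, respectively.

So the list in [1] is complete.

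The constants $\varepsilon_0$, $\varepsilon(T)$ and $c(F)$ are not computed. Nothing is claimed about nonperiodic attractors, or about the stability of the waves in Theorem 3.

## 2. Notation and arithmetic

Put $y_j=x_j-F$ and $(Sy)_j=y_{j+1}$. Then (1) becomes
$$\dot y=A_Fy+Q(y,y),\qquad A_F=-I+F(S-S^{-2}),\qquad Q(y,v)_j=y_{j-1}(v_{j+1}-v_{j-2}).\tag{2}$$
On the mode $e^{ikj}$, the operator $A_F$ acts by
$$\lambda(k,F)=-1+Fd(k),\qquad d(k)=e^{ik}-e^{-2ik}=f(k)\bigl(1+i\cot\tfrac k2\bigr).$$
For $y_j=e^{ikj}$ and $v_j=e^{ik'j}$, the sum $Q(y,v)+Q(v,y)$ equals $B(k,k')e^{i(k+k')j}$, where
$$B(k,k')=2\cos(k-k')-e^{-i(k+2k')}-e^{-i(2k+k')}.$$
In particular,
$$B(k,0)=d(k),\quad B(k,-k)=-2f(k),\quad B(k,k)=2(1-e^{-3ik}),\quad B(2k,-k)=e^{3ik}-1.\tag{3}$$

**Proof of Theorem 4.** The theorem can also be deduced from Conway–Jones [10]. We give a direct proof.

Equality of the thresholds means $u+u'=1$, where $u=2\cos k_l$ and $u'=2\cos k_{l'}$. All Galois conjugates of $u'$ are at most $2$, so all conjugates of $u$ are at least $-1$. These conjugates are $2\cos(2\pi h/N)$ with $\gcd(h,N)=1$, where $N\ge3$ is the order of $e^{ik_l}$. Hence no $h\in(N/3,N/2)$ is coprime to $N$.

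Take $h=(N-1)/2$ for odd $N$, $h=N/2-1$ for $4\mid N$, and $h=N/2-2$ for $N\equiv2\pmod4$. This leaves only $N\in\{3,4,6,10\}$. The same argument applies to $u'$, so
$$u,u'\in\{-1,\,0,\,1,\,(1\pm\sqrt5)/2\}.$$
The pairs with sum $1$ are $\{1,0\}$ and $\{(1\pm\sqrt5)/2\}$. They give the stated cases. ∎

The next lemma shows that the harmonics of a travelling wave are never resonant, for any real wave number.

**Lemma 5.** Let $k\in(0,\pi)\setminus\{2\pi/3\}$, $F=1/f(k)$ and $\omega=\cot(k/2)$. Then $\lambda(mk,F)\ne im\omega$ for all integers $m\ne\pm1$.

*Proof.* The case $m=0$ is clear. Equality for some $|m|\ge2$ would give
$$f(mk)=f(k),\qquad\cot(mk/2)=m\cot(k/2).$$
The second equation excludes $\cos mk=\cos k$. The first then gives $2\cos mk=1-u$, where $u=2\cos k$. Since $2\cos mk$ is a monic integer polynomial of degree $|m|$ in $u$, the number $u$ is an algebraic integer.

Square the second equation and use $\cot^2(k/2)=(2+u)/(2-u)$. The result is
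$$(m^2-1)(u+1)(u+2)=4-8u.$$
If $u$ is rational, then $u\in\{-1,0,1\}$, and none of these is a solution. If $u$ is irrational, its monic minimal polynomial has constant term $2-4/(m^2-1)$. This is not an integer, a contradiction. ∎

## 3. One family of waves for all dimensions

The profile of a travelling wave satisfies
$$\omega U'(\theta)=-U(\theta)+\bigl(F+U(\theta-k)\bigr)\bigl(U(\theta+k)-U(\theta-2k)\bigr).\tag{4}$$
We treat $k$ as a real parameter. A solution with $k=k_l$ gives a solution of (1). Write $e_m=e^{im\theta}$, and keep the symbol $Q$ for the quadratic term in (4).

### Smooth dependence

Differentiating a shift with respect to $k$ loses regularity. We therefore work in the Banach algebras
$$W_\rho=\Bigl\{u:\ \|u\|_\rho=\sum_m|\hat u_m|e^{\rho|m|}<\infty\Bigr\},\qquad0\le\rho\le1.$$
Call a family of functions $C^j$ if it is $C^j$ into every $W_\rho$ with $\rho<1$. Call a family of operators $C^j$ if it is $C^j$ into $\mathcal L(W_\rho,W_{\rho'})$ whenever $\rho'<\rho<1$. We use three facts.

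1. A Fourier multiplier is $C^\infty$ if its symbol and each parameter derivative grow at most polynomially in $m$, uniformly in the parameters.
2. Products and compositions preserve $C^j$. To see this, insert an intermediate value of $\rho$.
3. If $K$ is $C^j$ and $K^{-1}$ is uniformly bounded on each $W_\rho$, then $K^{-1}$ is $C^j$. Indeed, the resolvent identity gives continuity, then $\partial K^{-1}=-K^{-1}(\partial K)K^{-1}$, and one concludes by induction.

Define
$$\gamma(k)=2f(k)d(k)+\frac{|d(k)|^2}{2i\cot(k/2)-\lambda(2k,1/f(k))}.$$

**Proposition 6.** Let $k_0\in(0,\pi)\setminus\{2\pi/3\}$. For real $(k,a)$ near $(k_0,0)$, equation (4) has a smooth family of real solutions
$$U=2a\cos\theta+O(a^2),\qquad F=\mathcal F(k,s),\qquad\omega=\omega(k,s),\qquad s=a^2.$$
They satisfy $\hat U_1=a$, $U(\theta+\pi;a)=U(\theta;-a)$, and
$$\lambda(k,\mathcal F)-i\omega=\gamma(k)s+O(s^2).\tag{5}$$
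Every nonzero real solution that is small in $C^1$, with $(k,F,\omega)$ near $(k_0,1/f(k_0),\cot(k_0/2))$, is a translate of one of these with $a>0$.

*Proof.* Write $U=a(e_1+e_{-1})+w$ with $\hat w_{\pm1}=0$. Let $K$ be the multiplier with symbol $(im\omega-\lambda(mk,F))^{-1}$ for $m\ne\pm1$ and $0$ for $m=\pm1$. By Lemma 5 and the boundedness of $\lambda$, this symbol is $O((1+|m|)^{-1})$, uniformly near the base parameters.

The modes $m\ne\pm1$ of (4) read
$$w=\Phi(w):=KQ(U,U).$$
For small $a$, the map $\Phi$ is a contraction of a small ball in each $W_\rho$, uniformly in $\rho$ and the parameters. Its fixed point is real, independent of $\rho$, and $O(a^2)$. By uniqueness, it has the stated symmetry.

Let $w,\tilde w$ be the fixed points for two parameter values, with maps $\Phi,\tilde\Phi$. Since these maps are quadratic,
$$\tilde w-w=\bigl(I-D\tilde\Phi(\tfrac{w+\tilde w}2)\bigr)^{-1}\bigl(\tilde\Phi(w)-\Phi(w)\bigr).$$
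This gives continuity, and then $\partial w=(I-D\Phi(w))^{-1}(\partial\Phi)(w)$. Facts 1–3 and induction show that $w$ is $C^\infty$.

By (3),
$$w=a^2\bigl(-2f(k)+he_2+\bar he_{-2}\bigr)+O(a^3),\qquad h=\frac{1-e^{-3ik}}{2i\omega-\lambda(2k,F)}.$$
The mode $m=1$ of (4) is odd in $a$. After division by $a$, it becomes
$$\lambda(k,F)-i\omega+a^2\bigl(-2f(k)d(k)+(e^{3ik}-1)h\bigr)+O(a^4)=0.$$
A smooth function that is even in $a$ is a smooth function of $a^2$ and the other variables, by Whitney's theorem [11]. At $a=0$, the derivatives of the left side in $F$ and $\omega$ are $d(k)$ and $-i$. They are independent over $\mathbb R$ because $f(k)\ne0$. The implicit function theorem gives $\mathcal F$, $\omega$ and (5), since $|1-e^{3ik}|=|d(k)|$.

For uniqueness, a function small in $C^1$ is small in $W_0$, and a translation makes $\hat U_1=a\ge0$. If $a=0$, the contraction gives $U=0$. Otherwise the uniqueness statements in the two steps above apply. ∎

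The first Lyapunov coefficient of [1] equals $-\operatorname{Re}\gamma(k_l)/(n\cot(k_l/2))$. In our notation, [1, Theorem 4] and its proof give
$$\operatorname{Re}\gamma(k)=4\sin^2\tfrac{3k}2\;\frac{8-5\cos k-8\cos2k+2\cos3k}{9+4f(k)}>0$$
for $k\in(0.555,\pi)\setminus\{2\pi/3\}$. Taking real parts in (5),
$$\mathcal F(k,s)=\frac{1+s\operatorname{Re}\gamma(k)}{f(k)}+O(s^2).\tag{6}$$

Since $\hat U_1\ne0$, a wave of the family has minimal period $2\pi/\omega$. The ratio of the first harmonics at neighbouring sites is $e^{ik}$. Different values of $k$ therefore give different orbits.

**Proof of Theorem 3.** On $(k_*,\pi)$ we have $f'<0$, and $f$ decreases from $9/8$ to $-2$. So for $F\notin[-1/2,8/9]$ there is $k_0\in(k_*,\pi)\setminus\{2\pi/3\}$ with $f(k_0)=1/F$.

By (6), both partial derivatives of $\mathcal F$ are nonzero at $(k_0,0)$. Thus $\mathcal F(k,s)=F$ defines a curve $k=k(s)$ with $k'(0)\ne0$. Small positive $s$ give an interval of wave numbers, of some length $2\pi c(F)$. It contains at least $c(F)n-1$ points $k_l$. The corresponding frequencies are close to $\cot(k_0/2)>0$.

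For $F\in[-1/2,8/9]$, we have $\frac d{dt}\frac12|y|^2=y\cdot A_Fy\le0$. A periodic orbit must lie in the kernel of $A_F+A_F^{\mathsf T}$. This kernel is zero, except for $F=-1/2$ and even $n$, when it is a line. A line contains no nonconstant periodic orbit. ∎

**Proof of Theorem 1(a).** Apply Proposition 6 at $k_*$. Choose a small box $|k-k_*|\le q_0$, $0\le s\le s_0$ on which $\partial_s\mathcal F>0$. Then choose $\varepsilon_1>0$ so small that

- $\mathcal F(k,s_0)>8/9+2\varepsilon_1$ for $|k-k_*|\le q_0$;
- every $k\in(0,2\pi/3)$ with $1/f(k)<8/9+2\varepsilon_1$ satisfies $|k-k_*|<q_0$.

Whenever $F_{n,l}<F<8/9+2\varepsilon_1$, the equation $\mathcal F(k_l,s)=F$ has exactly one solution $s\in(0,s_0)$. This defines $\Gamma_{n,l}(F)$. Its frequency is close to $\omega_*=\cot(k_*/2)=\sqrt{5/3}$, so its period is less than $7$. With $\varepsilon_0\le\varepsilon_1$, this covers all $n$ with $F_n<8/9+\varepsilon_1$.

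Only finitely many $n$ remain. Shrink $\varepsilon_0$ so that, for these $n$, only indices with $F_{n,l}=F_n$ occur. Apply Proposition 6 at each such $k_l\in[2\pi/7,\pi/2]$. Again $\partial_s\mathcal F>0$, and the limiting period is $2\pi\tan(k_l/2)\le2\pi<7$. ∎

## 4. Global classification

We first show that every orbit of bounded period is small at every site, uniformly in $n$. An estimate of the total energy would not suffice, since it allows large localized defects on a long ring. We use a local energy flux instead; compare [12] for energy flux methods on lattices.

### 4.1 A pointwise bound

**Lemma 7.** For each $T$ there are $C,\mu_0>0$, independent of $n$, with the following property. If $\mu=9F/8-1\in(0,\mu_0)$, every solution of (2) with a period at most $T$ satisfies
$$\sup_{j,t}|y_j(t)|\le C\mu^{1/4}.$$

*Proof.* Regard $y$ as an $n$-periodic sequence on $\mathbb Z$, and write $\langle\cdot\rangle$ for the time average. Put
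$$v_j=y_{j+1}-\tfrac12y_j+y_{j-1},\qquad D_j=\sum_{m=j-3}^{j+2}\langle v_m^2\rangle,\qquad E_j=\sum_{m=j-4}^{j+3}\langle y_m^2\rangle.$$

*Step 1: $D_j$ controls $E_j$.* The operator
$$Z=(S-\tfrac12+S^{-1})(S+\tfrac74+S^{-1})$$
annihilates the modes $\pm k_*$ and $\pm2k_*$, and multiplies constants by $45/8$. The expression $-(ZQ(y,y))_j$ is a quadratic form in $y_{j-4},\dots,y_{j+3}$.

On the subspace $v_{j-3}=\dots=v_{j+2}=0$, these eight variables have the form $y_m=ae^{ik_*m}+\bar ae^{-ik_*m}$. By (3), the quadratic form there equals $\frac{45}8\cdot\frac94|a|^2$, so it is positive definite on this subspace. Adding a large multiple of $\sum v_m^2$ makes it positive definite on $\mathbb R^8$. Hence
$$E_j\le C\bigl(|\langle(ZQ(y,y))_j\rangle|+D_j\bigr).$$
Apply $Z$ to (2) and average in time:
$$-\langle(ZQ(y,y))_j\rangle=\bigl\langle(A_F(S+\tfrac74+S^{-1})v)_j\bigr\rangle.$$
The right side is linear in $v_{j-3},\dots,v_{j+2}$. Therefore
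$$E_j\le C(\sqrt{D_j}+D_j).\tag{7}$$

*Step 2: the flux.* Direct expansion gives
$$y_j\dot y_j=\mu y_j^2-\tfrac F2v_j^2+\phi_j-\phi_{j-1},$$
where
$$\phi_j=y_{j-1}y_jy_{j+1}+\tfrac F2\bigl(y_{j+1}^2-y_j^2+y_jy_{j+1}+2y_{j-1}y_{j+1}\bigr).$$
Let $J_j=\sum_{m=j-3}^{j+2}\langle\phi_m\rangle$. For small $\mu$, (7) and Young's inequality give
$$J_j-J_{j-1}\ge\tfrac49D_j-\mu E_j\ge\tfrac13D_j-C\mu^2.\tag{8}$$
For $|m-j|\le2$, equation (2) gives
$$\sup_t|y_m|\le\langle|y_m|\rangle+T\langle|\dot y_m|\rangle\le C(\sqrt{E_j}+E_j).\tag{9}$$
Every cubic term in $J_j$ contains such a factor $y_m$. Thus
$$|J_j|\le C(1+\sqrt{E_j}+E_j)E_j.\tag{10}$$

*Step 3: a maximum principle.* Suppose $J_j\le J_{j-1}$. Then (8), (7) and (10) give, in turn, $D_j\le C\mu^2$, $E_j\le C\mu$ and $|J_j|\le C\mu$. By (8), also $J_{j-1}\le J_j+C\mu^2$, so $|J_{j-1}|\le C\mu$.

The hypothesis $J_j\le J_{j-1}$ holds when $J_j$ is the minimum of the periodic sequence $J$, and also when $J_{j-1}$ is its maximum. Hence $|J_j|\le C\mu$ for all $j$. Now (8) gives $D_j\le C\mu$ for all $j$, and (7) gives $E_j\le C\sqrt\mu$. Finally, (9) gives the claim. ∎

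### 4.2 Proof of Theorem 1(b)

Suppose the assertion fails for some $T$. Then there is a sequence of dimensions $n$, forcings $F>F_n$ with $F-F_n\to0$, and nonzero solutions $y$ of period at most $T$ that are not among the waves $\Gamma_{n,l}(F)$. Below, $o(1)$ refers to this sequence.

Write $y_j(t)=Y_j(\Omega t)$, where $2\pi/\Omega$ is the minimal period. For an equilibrium, take $\Omega=2\pi$. After passing to a subsequence, $\Omega\to\Omega_\infty\in(0,\infty]$, and either $n\to\infty$ or $n$ is constant.

By a *translate* of $Y$ we mean $Y_{j+j_0}(\theta+\theta_0)$. Let $V$ denote any difference of two functions, each of which is zero or a translate of $Y$. All estimates below are uniform in this choice.

**Case 1: $n\to\infty$.** We treat $j$ as an evolution variable, as in Kirchgässner's spatial dynamics [13]. Here $F\to8/9$, and $Y\to0$ uniformly by Lemma 7. Thus, with norms in $L^2(d\theta/2\pi)$,
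$$\Omega\,\partial_\theta V-A_{8/9}V=H,\qquad\|H_j\|\le o(1)\sum_{j'=j-2}^{j+1}\|V_{j'}\|.\tag{11}$$
On the $m$-th Fourier coefficient in $\theta$, the left side acts as $p_m(S)$, where
$$p_m(z)=im\Omega+1-\tfrac89(z-z^{-2}).$$
On the unit circle, $\operatorname{Re}p_m$ vanishes only at $z_*=e^{ik_*}$ and $\bar z_*$. So $p_m$ has a zero there only if $m\Omega=\pm\omega_*$. Call $m\neq0$ *critical* if $m\Omega_\infty=\pm\omega_*$.

Far enough along the sequence, the functions $1/p_m$ with $m$ noncritical are holomorphic and uniformly bounded on a fixed annulus $e^{-2\tau}\le|z|\le e^{2\tau}$, with $\tau>0$ small. This is immediate for large $|m\Omega|$, and follows by compactness otherwise. Their Laurent coefficients are therefore $O(e^{-2\tau|j|})$, uniformly in $m$. By Parseval's identity, the resulting convolution operator is bounded in the norm
$$\|V\|_\tau=\sup_je^{-\tau|j|}\|V_j\|.$$
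By (11), the noncritical part of $V$ has norm $o(1)\|V\|_\tau$.

If there is no critical index, taking $V=Y$ gives $Y=0$, a contradiction. In particular, equilibria are excluded, since $2\pi>\omega_*$.

So there is one critical pair $\pm m_0$, with $m_0>0$. Let $a_j(V)$ be the $m_0$-th Fourier coefficient of $V_j$. Since $d'(k_*)=-3i/2\ne0$, we can factor
$$i\omega_*+1-\tfrac89(z-z^{-2})=(z-z_*)g(z),$$
where $g$ has no zero on the unit circle. Decreasing $\tau$, we may assume it has none on the annulus. Absorb the term $i(m_0\Omega-\omega_*)a_j(V)$ into $H$ and invert $g(S)$. This gives
$$|a_{j+1}(V)-z_*a_j(V)|\le o(1)e^{\tau|j|}\|V\|_\tau.$$
Summing, $|a_j(V)|\le|a_0(V)|+o(1)e^{\tau|j|}\|V\|_\tau$. Since $V$ is real, the noncritical estimate now yields
$$\|V\|_\tau\le2|a_0(V)|,\qquad|a_1(V)-z_*a_0(V)|\le o(1)|a_0(V)|.\tag{12}$$

Write $a_j=a_j(Y)$. Applied to translates of $Y$, (12) shows that $a_j\ne0$ and $a_{j+1}/a_j=z_*+o(1)$ for all $j$.

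We claim that $|a_j|$ is constant. Suppose $|a_{j+1}|>|a_j|$ for some $j$. After a translation, $j=0$ and $a_0>0$. Choose $\tilde Y_j(\theta)=Y_{j+1}(\theta+\theta_0)$ with $a_0(\tilde Y)=|a_1|$. Applying (12) to $\tilde Y-Y$ gives
$$a_1(\tilde Y)=a_1+(z_*+o(1))(|a_1|-a_0).$$
Both summands have argument $k_*+o(1)$. Hence $|a_2|=|a_1(\tilde Y)|>|a_1|$. Iterating contradicts periodicity in $j$. So the periodic sequence $|a_j|$ is nonincreasing, and therefore constant.

It follows that $a_1=e^{ik}a_0$ with real $k=k_*+o(1)$. By (12), two translates with the same coefficient $a_0$ coincide. Consequently,
$$Y_j(\theta+2\pi/m_0)=Y_j(\theta),\qquad Y_{j+1}(\theta)=Y_j(\theta+k/m_0).$$
Minimality of the period gives $m_0=1$. Thus $Y_j(\theta)=U(\theta+kj)$, and $a_n=a_0$ gives $k=k_l$ for some $l$. Also $\Omega\to\omega_*$, and $U\to0$ in $C^1$ by (4). Proposition 6 and $\partial_s\mathcal F>0$ show that $F>F_{n,l}$ and that the orbit is $\Gamma_{n,l}(F)$. This is a contradiction.

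**Case 2: $n$ is constant.** Let $[\,\cdot\,]$ denote the average over $j$ and $t$, and put $E=[y^2]>0$. The identities $[y\dot y]=0$ and $[\dot y]=0$ give
$$E=F\,[y_j(y_{j+1}-y_{j-2})],\qquad[y]=-E/F.$$
Now $f(0)=0$, and $f\le1/F_n$ at all wave numbers of the ring. Parseval's identity gives
$$\frac EF\le\frac{E-[y]^2}{F_n},\qquad\text{so}\qquad E\le F(F-F_n).$$
Since $n$ is fixed, the estimate (9) again gives $Y\to0$ uniformly.

Expand $V$ in the modes $e^{i(m\theta+\kappa j)}$, with $\kappa\in2\pi\mathbb Z/n$. The symbols $im\Omega-\lambda(\kappa,F)$ stay uniformly away from zero, except at pairs $\pm(m_0,k_l)$ with
$$F_{n,l}=F_n,\qquad m_0\Omega_\infty=\cot(k_l/2).$$
There is at most one such pair. Indeed, $k_l\in[2\pi/7,\pi/2]$, so by Theorem 4 the index $l$ is unique unless the wave numbers are $\pi/3$ and $\pi/2$. In that case the frequencies $\sqrt3$ and $1$ have irrational ratio.

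If there is no such pair, then $\|Y\|_{L^2}\le o(1)\|Y\|_{L^2}$, which is impossible. This includes equilibria, since $2\pi>\cot(\pi/7)$.

Otherwise, $\|V\|_{L^2}\le C|\hat V(m_0,k_l)|$. So translates with the same critical coefficient coincide. As before, this gives $m_0=1$ and $Y_{j+1}(\theta)=Y_j(\theta+k_l)$. Proposition 6 identifies the orbit with $\Gamma_{n,l}(F)$, again a contradiction. ∎

## 5. Stability

Until §5.5 we consider the family of Proposition 6 near $k_*$, and write $q=k-k_*$. From $e^{ik_*}=(1+i\sqrt{15})/4$ one computes, at $(k,F)=(k_*,8/9)$,
$$\partial_k\lambda=-\tfrac43i,\qquad\tfrac12\partial_k^2\lambda=-\tfrac53(1+i\alpha).\tag{13}$$
Also $d(k_*)=\frac38(3+i\sqrt{15})$ and $2i\omega_*-\lambda(2k_*,8/9)=\frac34(3+i\sqrt{15})$. Therefore
$$\gamma_*:=\gamma(k_*)=\tfrac{27}{32}(3+i\sqrt{15})+\tfrac3{16}(3-i\sqrt{15})=\tfrac{99}{32}(1+i\beta).\tag{14}$$
Note that $1+\alpha^2=8/5$, $2(1+\alpha\beta)=36/11$, and $0<\beta-\alpha<1$.

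### 5.1 Locating the Floquet exponents

Let $k=k_l$. By Floquet's theorem, the multipliers are $e^{2\pi\sigma/\omega}$, where $\sigma$ runs over the eigenvalues, modulo $i\omega\mathbb Z$, of
$$-\frac d{dt}+A_F+Q(y,\cdot)+Q(\cdot,y)$$
on $(2\pi/\omega)$-periodic functions. Algebraic multiplicities agree.

This function space is the direct sum of the invariant spaces $\{e^{ipj}V(\omega t+kj)\}$, with $V$ of period $2\pi$ and $p\in2\pi\mathbb Z/n$ taken modulo $2\pi$. On such a space the operator is
$$L_p=-\omega\partial_\theta-1+\bigl(F+U(\theta-k)\bigr)(S_p-S_p^{-2})+\bigl(U(\theta+k)-U(\theta-2k)\bigr)S_p^{-1},$$
where $S_pV(\theta)=e^{ip}V(\theta+k)$. It has compact resolvent and smooth generalized eigenfunctions, so we may compute its spectrum in $W_0$.

The identity $L_p(e_hV)=e_h(L_{p+hk}-ih\omega)V$ gives an action
$$(\sigma,p)\mapsto(\sigma+ih\omega,\,p+hk),\qquad h\in\mathbb Z,\tag{15}$$
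on eigenvalue pairs. The multipliers correspond, with multiplicity, to the orbits of this action.

On each $W_\rho$, the operator $L_p$ differs by $O(|a|)$ from the diagonal operator with entries $\lambda(mk+p,F)-im\omega$. Suppose $\sigma$ is an eigenvalue with $\operatorname{Re}\sigma\ge0$. By a Neumann series argument, $\sigma$ is within $O(|a|)$ of one of these entries. For that $m$,
$$\operatorname{Re}\lambda(mk+p,F)\ge-C|a|.$$
Hence $mk+p=\pm k_*+o(1)$ modulo $2\pi$, as $(q,a)\to0$. Applying (15) with $h=m\mp1$ moves the pair to within $o(1)$ of $(0,0)$, uniformly in $n$. Each orbit has at most one representative with $|\sigma|<\omega/2$. It therefore suffices to count the eigenvalue pairs in a fixed small neighbourhood of $(0,0)$.

### 5.2 Reduction to a $2\times2$ matrix

Now let $q,a,p$ be arbitrary small real numbers. By Lemma 5, only the diagonal entries with $m=\pm1$ are near zero. The resolvent of $L_p$ on a fixed small circle about zero is uniformly bounded on each $W_\rho$, and so it is smooth by Fact 3.

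Its Riesz projection $\Pi$ has rank two. Let $M(q,a,p)$ be the matrix of $L_p$ on the range of $\Pi$, in the basis $\Pi e_1,\Pi e_{-1}$. Then $M$ is smooth and has the following properties.

- It is even in $a$. Indeed, translation by $\pi$ changes $a$ to $-a$ and changes the sign of both $e_1$ and $e_{-1}$.
- Its eigenvalues at $-p$ are the complex conjugates of those at $p$.
- At $a=0$ it is diagonal, with entries $F(d(\pm k+p)-d(\pm k))$, where $F=1/f(k)$.
- At $p=0$ it is singular, because $L_0U'=0$.

To find its $a^2$ term, set $q=p=0$, so that $M=O(a^2)$. Differentiating (4) in $a$ and using (5) gives
$$L_0\,\partial_aU=(\partial_a\omega)U'-(\partial_aF)\bigl(U(\theta+k)-U(\theta-2k)\bigr)=-2a^2(\gamma_*e_1+\bar\gamma_*e_{-1})+O(a^3).$$
Apply $\Pi$ to this identity and to $L_0U'=0$. We obtain
$$M\binom11=-2a^2\binom{\gamma_*}{\bar\gamma_*}+O(a^3),\qquad M\binom1{-1}=O(a^3).$$

Put
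$$R=\tfrac35\cdot\tfrac{99}{32}a^2,\qquad P=p^2,\qquad\delta^2=q^2+R+P,\qquad N=-\tfrac35\bigl(M+\tfrac43ipI\bigr).$$
Decaying perturbations correspond to eigenvalues of $N$ with positive real part. By (13), (14) and evenness in $a$,
$$N=\begin{pmatrix}(1+i\alpha)(P+2qp)+(1+i\beta)R&(1+i\beta)R\\(1-i\beta)R&(1-i\alpha)(P-2qp)+(1-i\beta)R\end{pmatrix}+O(\delta^3).$$

### 5.3 A scalar stability function

The error $O(\delta^3)$ can exceed the real part of an eigenvalue, for example when $p=2\pi/n$ is very small. We must therefore divide out the exact zeros before using the expansion.

Write $\operatorname{tr}N=b_1+ib_2$ and $\det N=c_1+ic_2$, with $b_j,c_j$ real. The functions $b_1,c_1$ are even in $p$, the functions $b_2,c_2$ are odd, and $c_1=0$ at $p=0$. By Whitney's theorem, $b_1$, $b_2/p$, $c_1/P$ and $c_2/p$ are smooth functions of $(q,R,P)$.

At $a=0$ we have $N=O(|p|)$. Hence $b_1$ and $c_2/p$ vanish at $R=P=0$ for every $q$. Together with the expansion of $N$, this gives
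$$\begin{aligned}
b_1&=2(P+R)(1+O(\delta)),\\
b_2/p&=4\alpha q+O(\delta^2),\\
c_1/P&=(1+\alpha^2)(P-4q^2)+2(1+\alpha\beta)R+O(\delta^3),\\
c_2/p&=4(\alpha-\beta)qR+O((P+R)\delta^2).
\end{aligned}\tag{16}$$
For $P+R>0$, define
$$\xi=\frac{c_2/p}{b_1},\qquad G(q,R,P)=\frac{c_1}P+\frac{b_2}p\,\xi-\xi^2.$$
Then $\xi=2q(\alpha-\chi)+O(\delta^2)$, and substitution gives
$$G=G_0+O(\delta^3).\tag{17}$$

Let $\nu_1,\nu_2$ be the eigenvalues of $N$. Expanding in their real and imaginary parts verifies the identity
$$Pb_1^2\,G=b_1^2c_1+b_1b_2c_2-c_2^2=(\operatorname{Re}\nu_1)(\operatorname{Re}\nu_2)\,|\nu_1+\bar\nu_2|^2.$$
Since $\operatorname{Re}\nu_1+\operatorname{Re}\nu_2=b_1>0$, we conclude the following.

- For $p\ne0$, one eigenvalue of $M$ has negative real part. The real part of the other has the sign of $-G$.
- For $p=0$ and $a\neq0$, the matrix $M$ has a simple zero eigenvalue and a negative eigenvalue.

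**Lemma 8.** For small $\delta$, both $\partial_PG$ and $\partial_RG$ are positive at every zero of $G$.

*Proof.* If $G\ge0$, then (17) gives $4q^2\le\frac{36}{11}(P+R)+C\delta^3$. For small $\delta$ this implies
$$P+R\ge\delta^2/2.\tag{18}$$
The four functions in (16) are smooth. Hence $t^{-2}G(tq,t^2R,t^2P)\to G_0$ in $C^1$ as $t\to0$, on compact subsets of $\{P,R\ge0,\ P+R>0\}$. By (18) and compactness, it suffices to prove positivity at the zeros of $G_0$.

Since $\chi>0$ and $\partial_P\chi\le0$, we have $\partial_PG_0\ge8/5$. At a zero of $G_0$,
$$8q^2\chi\le4q^2(1+\chi^2)\le\tfrac{36}{11}(P+R).$$
Also $0\le\partial_R\chi\le(\beta-\alpha)/(P+R)$. Therefore $\partial_RG_0\ge\frac{36}{11}(1-(\beta-\alpha))>0$. ∎

So in a small box, as either $P$ or $R$ increases, $G$ has at most one zero, where it passes from negative to positive.

### 5.4 Proof of Theorem 2(b) and (c)

Fix such a box, with $|p|\le p_0$. Choose $\varepsilon_1$ in Section 3 so small that every wave with $F<8/9+2\varepsilon_1$ lies in the box, and §5.1 places all its nondecaying exponents there. Since each $F_n$ exceeds $8/9$, we may also assume that $2\pi/n<p_0$ whenever such a wave exists. The values of $p$ to consider are $0$ and $\pm2\pi h/n$, with $1\le h\le np_0/2\pi$.

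At $R=0$, the real parts of the eigenvalues of $M$ are $f(k_l\pm p)/f(k_l)-1$. For $p\ne0$ neither vanishes, because by Theorem 4 there is no double Hopf point with $F<1$. Thus $G(q,0,p^2)<0$ exactly when one of $f(k_l\pm p)$ exceeds $f(k_l)$, and otherwise $G(q,0,p^2)>0$. They cannot both exceed $f(k_l)$, since $b_1>0$.

For small $\varepsilon_1$, every $l'$ with $F_{n,l'}<F_{n,l}$ satisfies $|k_{l'}-k_l|<p_0$. Each such $l'$ therefore contributes exactly two multipliers outside the unit circle, one for each sign of $p$. This is the asserted number at birth.

Along a branch, $R$ increases with $F$. By Lemma 8, these multipliers can only cross into the unit disc, one pair at a time. Moreover,
$$\Gamma_{n,l}(F)\text{ is stable}\iff G\bigl(q,R,(2\pi/n)^2\bigr)>0,\tag{19}$$
and the wave is unstable if this value is negative. By Lemma 8, a positive value stays positive as $F$ increases.

By (6), $r=R(1+O(\delta))$. Replacing $R$ by $r$ changes $G_0$ by $O(\delta^3)$. Part (b) now follows from (17).

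For (c), the condition $F_{n,l}<F$ forces $q=O(\eta)$. In that range,
$$r=\tfrac35\bigl(Ff(k_*+q)-1\bigr)=\eta^2-q^2+O(\eta^3).$$
So waves exist for $q$ in an interval with endpoints $\pm\eta+O(\eta^2)$. The spacing of the $k_l$ is $2\pi/n$, which gives the first count.

Next, $1+\frac{11}{9}(1+\beta^2)=905/297=\vartheta^{-2}$. With $P=(2\pi/n)^2$, equation (17) becomes
$$G=\tfrac{36}{11}\bigl(\eta^2-q^2/\vartheta^2\bigr)+\tfrac85P+4q^2(\beta^2-\chi^2)+O(\eta^3+P^{3/2}).$$
Here $0\le\beta^2-\chi^2\le CP/(P+R)$. Since $P$ is small, it follows that $G>0$ whenever $q^2\le\vartheta^2\eta^2-C\eta^3$.

Conversely, if $G\ge0$, then (18) gives $q^2\le P+R$. Hence $q^2\le\vartheta^2\eta^2+C(\eta^3+P)$.

By (19), all waves with $|q|\le\vartheta\eta-C\eta^2$ are stable, and every stable wave has $|q|\le\vartheta\eta+C\eta^2+C/n$. This gives the second count. ∎

### 5.5 Proof of Theorem 2(a)

Suppose $F_n<8/9+\varepsilon_1$. For the first wave, §5.4 gives $G>0$ at $R=0$. It therefore stays stable up to $8/9+2\varepsilon_1>F_n+\varepsilon_0$.

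For the finitely many remaining $n$, it suffices to prove stability just after onset and then shrink $\varepsilon_0$. If only one pair of eigenvalues is critical at $F_n$, this is the supercritical Hopf theorem of [1].

If two pairs are critical, then Theorem 4 and $k_l\in[2\pi/7,\pi/2]$ show that their wave numbers are $k=\pi/3$ and $k'=\pi/2$. This forces $n=12$: for larger multiples of $12$, a wave number between them bifurcates earlier.

For $n=12$ we have $F_n=1$, and the frequencies $\sqrt3$ and $1$ are nonresonant. The cubic normal form on the centre manifold [14, §8.6] is
$$\dot z_i=z_i\bigl(\lambda_i-\gamma_{i1}|z_1|^2-\gamma_{i2}|z_2|^2\bigr),\qquad\operatorname{Re}\lambda_i=F-1,\quad i=1,2.$$
We compute its coefficients in Fourier modes, as in [4]. We have $\gamma_{11}=\gamma(k)$ and $\gamma_{22}=\gamma(k')$. Writing $\lambda(\cdot)=\lambda(\cdot,1)$,
$$\gamma_{12}=2f(k')d(k)-\sum_\pm B(k\pm k',\mp k')\,h_\pm,\qquad h_\pm=\frac{B(k,\pm k')}{\lambda(k)+\lambda(\pm k')-\lambda(k\pm k')}.$$
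The coefficient $\gamma_{21}$ is obtained by interchanging $k$ and $k'$, which replaces $(h_+,h_-)$ by $(h_+,\bar h_-)$. Substitution gives
$$h_\pm=\frac{-17\pm27\sqrt3\mp i(125\mp\sqrt3)}{146},\qquad B(k\pm k',\mp k')=-1\mp i,$$
$$B(k'\pm k,\mp k)=\frac{1\mp3\sqrt3+i(1\mp\sqrt3)}2.$$
Hence
$$(\operatorname{Re}\gamma_{ij})=\begin{pmatrix}30/13&254/73\\212/73&32/13\end{pmatrix}.$$
Both waves are supercritical, so their radial exponents are negative. The exponents of wave $j$ in the direction of the other mode $i$ have real part
$$(F-1)\Bigl(1-\frac{\operatorname{Re}\gamma_{ij}}{\operatorname{Re}\gamma_{jj}}\Bigr)+o(F-1).$$
The two ratios are $1651/1168$ and $1378/1095$, in agreement with the numerical values $1.414$ and $1.258$ in [1]. Both exceed $1$. The centre manifold is attracting, so both waves are stable. ∎
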